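\documentclass[a4paper,oneside,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{The}[Lem]{Theorem}
\newtheorem*{The*}{Theorem}
\theoremstyle{remark}
\newtheorem{Exe}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}

\title{Picard group of the forms of the affine line:\\ an elementary proof of Achet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
R. Achet bounded the torsion of the Picard group of a non-trivial form of
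$\A^1_k$, and showed that this group is non-zero when the form has a rational
point. We prove both statements, over any field of positive characteristic,
by one identity between ideals and an induction on the degree of a polynomial.
\end{abstract}

{\bf MSC2020 Classification Codes}: 14C22; 14R10; 13C20; 14G17.

\tableofcontents

\section*{Introduction and statement of the main result}

Let $k$ be a field of characteristic $p>0$. A $k$-scheme $X$ is called a
\emph{form} of $\A^1_k$ if it becomes an affine line over some field extension
of $k$, and the form is \emph{trivial} if $X\cong\A^1_k$. Such curves were
investigated by P.~Russell \cite{Rus}, by T.~Kambayashi and M.~Miyanishi
\cite{KM}, and by T.~Asanuma \cite{Asa}. Each of them becomes trivial over
$k^{p^{-n}}$ for some $n\geq 0$; the least such $n$ is written $n(X)$.

The purpose of this note is to simplify the proof of the main theorem of
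R.~Achet's article \cite[Th.~2.4]{Ach}:

\begin{The*}[\ref{main}]
For every non-trivial form $X$ of $\A^1_k$, the following hold.
\begin{enumerate}[(i)]
\item The group $\Pic(X)$ is killed by $p^{n(X)}$.
\item If $X(k)\neq\emptyset$, then $\Pic(X)\neq 0$.
\end{enumerate}
\end{The*}

Achet proves $(i)$ by pushing forward and pulling back cycles along the
relative Frobenius morphism. This uses the degree of that morphism and the
identification of $\Pic(X)$ with the divisor class group. For $(ii)$ he passes
to the regular completion $C$ of $X$. He then uses Russell's description of
$C\setminus X$, the exact sequence relating $\Pic(C)$ to $\Pic(X)$, and the
fact that the point at infinity is not rational. This last fact rests in turn
on a smoothness criterion and on a characterisation of $\mathbb{P}^1_k$
\cite[Lem.~1.16, Rem.~1.17]{Ach}. He reports that $(i)$ is stated in
\cite[Pro.~4.2.2]{KM} with a proof that needs $k$ separably closed, and that
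$(ii)$ follows from \cite[Pro.~4.2.3]{KM}; we rely on his account of these two
propositions.

The shortest earlier route to $(ii)$ that we know is that of P.~Das
\cite[Th.~3]{Das}, to which the recent article \cite{Saha} also refers. Das
shows, even over a base ring, that a factorial form with a rational point is
trivial. His tools are the going-down theorem and faithfully flat descent. To
deduce $(ii)$ one also needs to know that $\mathcal{O}(X)$ is a Dedekind domain.

We work throughout with the inclusion
$R=\mathcal{O}(X)\subset K[t]$, where $q=p^{n(X)}$ and $K=k^{1/q}$. If $I$ is
an ideal of $R$ and $f$ is the greatest common divisor in $K[t]$ of its
elements, then
\[
I^q=f^qR.
\]
This identity takes one line to prove. It gives $(i)$, and it also shows that
every non-zero ideal of $R$ is invertible. Assertion $(ii)$ is then an induction
on the degree in $t$. Cycles, the completion, regularity and dimension theory
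all drop out: apart from linear algebra, the proof needs only that $K[t]$ is a
principal ideal domain.

Two ideas are borrowed. Taking $q$-th powers to come down a purely inseparable
extension is a standard device. That a generator of the ideal of a rational
point must be a coordinate is the idea of Das's proof; we verify it by
classical division with remainder instead of descent. What we contribute is the
reduction of the whole theorem to the two steps above.

Section~\ref{sec1} contains the linear algebra and, to keep the note
self-contained, a direct proof that $n(X)$ exists. The theorem is proved in
Subsection~\ref{sub_main}. Subsection~\ref{sub_order} is a complement, which
shows that the class of any rational point has order exactly $p^{n(X)}$.

\medskip

{\bf Conventions}: For a $k$-algebra $R$ and a field $K\supset k$ we put
$R_K=R\otimes_kK$, and regard $R$ and $K$ as subrings of $R_K$. If $q=p^n$, the
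field of $q$-th roots of elements of $k$ is written $k^{1/q}$ or $k^{p^{-n}}$.
A form $X$ of $\A^1_k$ is affine, as affineness descends along field
extensions. We write $X=\Spec(R)$; the ring $R$ is a domain, being a subring of
a polynomial ring over a field.

An ideal $I$ of a domain $R$ is \emph{invertible} if $IJ$ is principal and
non-zero for some ideal $J$. We use the usual description of the Picard group of
a domain: its elements are the classes of invertible ideals, the group law is
the product of ideals, and the class of $I$ is zero exactly when $I$ is
principal.

\section[Coordinate ring of the forms of the affine line]{Coordinate ring of the forms of $\A^1_k$}
\label{sec1}

\subsection{Extension of scalars}

The following lemma is the only one used in the proof of Theorem~\ref{main}.

\begin{Lem}\label{scalars}
Let $R$ be a $k$-algebra, $q$ a power of $p$, and $K=k^{1/q}$.
\begin{enumerate}[(a)]
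\item For every $f\in R_K$ we have $f^q\in R$.
\item For every ideal $J$ of $R$ we have $JR_K\cap R=J$.
\end{enumerate}
\end{Lem}

\begin{proof}
$(a)$ If $f=\sum\lambda_ir_i$ with $\lambda_i\in K$ and $r_i\in R$, then
$f^q=\sum\lambda_i^qr_i^q$, and $\lambda_i^q\in k$.

$(b)$ Write $K=k\oplus W$ as a vector space. Then $R_K=R\oplus(R\otimes_kW)$
and $JR_K=J\oplus(J\otimes_kW)$.
\end{proof}

\subsection[The invariant n(X)]{The invariant $n(X)$}\label{sub_n}

The statement of the theorem takes the existence of $n(X)$ for granted. This
is a known fact \cite{Rus}. We reprove it by the classical argument for fields
of definition, in which one coefficient is normalised to be $1$.

Let $X=\Spec(R)$ be a form of $\A^1_k$, and choose an algebraically closed field
$\Omega\supset k$ with $R_\Omega=\Omega[t]$. Fix a basis of $R$ over $k$
consisting of $1$ and a family $(e_i)$. After subtracting a constant from $t$
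and rescaling it, we have a finite sum
\begin{equation}\label{normal}
t=\sum_i\lambda_ie_i,\qquad \lambda_i\in\Omega,\qquad
\lambda_j=1\ \text{ for some index } j.
\end{equation}

\begin{Lem}\label{height}
There is a power $q$ of $p$ such that $\lambda_i^q\in k$ for all $i$. For any
such $q$, the form $X$ is trivial over $k^{1/q}$.
\end{Lem}

\begin{proof}
Let $\sigma\in\Aut(\Omega/k)$ act on $R\otimes_k\Omega$ through the second
factor. Then $\Omega[\sigma(t)]=\Omega[t]$, so $\sigma(t)=at+b$ with
$a,b\in\Omega$. The coefficients of $1$ and of $e_j$ give $b=0$ and $a=1$.
Hence every $\lambda_i$ lies in the fixed field of $\Aut(\Omega/k)$, which is
$\bigcup_nk^{p^{-n}}$ since $\Omega$ is algebraically closed. This proves the
first assertion.

If $K=k^{1/q}$ contains all the $\lambda_i$, the powers of $t$ lie in $R_K$.
They form an $\Omega$-basis of $R_K\otimes_K\Omega$, and therefore a $K$-basis
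of $R_K$. So $R_K=K[t]$.
\end{proof}

\section{Torsion and non-vanishing of the Picard group}

\subsection{Proof of the theorem}\label{sub_main}

\begin{The}\label{main}
For every non-trivial form $X$ of $\A^1_k$, the following hold.
\begin{enumerate}[(i)]
\item The group $\Pic(X)$ is killed by $p^{n(X)}$.
\item If $X(k)\neq\emptyset$, then $\Pic(X)\neq 0$.
\end{enumerate}
\end{The}

\begin{proof}
Put $R=\mathcal{O}(X)$, $q=p^{n(X)}$ and $K=k^{1/q}$, so that
$R\subset R_K=K[t]$.

$(i)$ Let $I$ be a non-zero ideal of $R$, and write $IK[t]=fK[t]$. By
Lemma~\ref{scalars}, we have $f^q\in R$ and
\begin{equation}\label{key}
I^q\;=\;I^qK[t]\cap R\;=\;f^qK[t]\cap R\;=\;f^qR.
\end{equation}
Thus $I$ is invertible, and its class is killed by $q$.

$(ii)$ Let $\m$ be the ideal of a rational point, so that $R=k\oplus\m$. It is
non-zero because $R\neq k$, hence invertible by \eqref{key}. Suppose that
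$\Pic(X)=0$. Then $\m=uR$ for some $u\neq0$. We have $\deg u>0$, since
$uK[t]\cap R=\m$ does not contain $1$.

Every $r\in R$ can now be written
\[
r=c+ur',\qquad c\in k,\quad r'\in R,
\]
and either $r'=0$ or $\deg r'<\deg r$. By induction on the degree, $r\in k[u]$.
So $R=k[u]$ is a polynomial ring and $X$ is trivial, a contradiction.
\end{proof}

\begin{Rem}
Assertion $(ii)$ covers the two cases singled out in \cite{Ach}. A form of
$\mathbb{G}_{a,k}$ has its neutral element as a rational point. If $k$ is
separably closed, then $X$ has a rational point, as does every non-empty smooth
$k$-scheme.
\end{Rem}

\begin{Rem}
The same computation works in any dimension. Let $Y$ be an affine $k$-scheme
with $\mathcal{O}(Y)_K=K[t_1,\dots,t_d]$, where $K=k^{p^{-n}}$. An invertible
ideal of $\mathcal{O}(Y)$ generates an invertible ideal of this factorial ring,
hence a principal one. So \eqref{key} applies, and $\Pic(Y)$ is killed by $p^n$.
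The argument with cycles gives the bound $p^{dn}$ \cite[Pro.~2.6]{Ach}.
\end{Rem}

\subsection{Order of the class of a rational point}\label{sub_order}

When $X$ has a rational point, the exponent of $\Pic(X)$ is known to be at least
$p^{n(X)}$ \cite[Pro.~4.2.3]{KM}. This is not part of Theorem~\ref{main}, but it
can be read off from the coordinate \eqref{normal}.

\begin{Pro}\label{order}
Let $X=\Spec(R)$ be a form of $\A^1_k$, and let $\m$ be the ideal of a rational
point. Then the class of $\m$ in $\Pic(X)$ has order $p^{n(X)}$.
\end{Pro}

\begin{proof}
By \eqref{key}, the order is $d=p^s$ with $s\leq n(X)$. Write $\m^d=hR$. In
Subsection~\ref{sub_n}, take for $(e_i)$ a basis of $\m$. The ideal
$\m\Omega[t]$ is proper and contains $t$, so it is $t\Omega[t]$. Hence, for
some $c\in\Omega^*$,
\[
h=ct^d=\sum_ic\lambda_i^d\,e_i^d.
\]
The $e_i^d$ are linearly independent over $k$, because
$\sum a_ie_i^d=\bigl(\sum a_i^{1/d}e_i\bigr)^d$ and $R_\Omega$ is a domain. They
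are therefore part of a $k$-basis of $R$, and $h\in R$ forces
$c\lambda_i^d\in k$ for all $i$. Taking $i=j$ gives $c\in k$, so
$\lambda_i^d\in k$ for all $i$. Lemma~\ref{height} now yields $n(X)\leq s$.
\end{proof}

\begin{Exe}
Consider the classical form $R=k[x,y]/(y^p-x-ax^p)$, where $a\in k\setminus k^p$,
and let $\m=(x,y)$. Put $\alpha=a^{1/p}$ and $t=y-\alpha x$. Then $x=t^p$ and
$y=t+\alpha t^p$, so $R_K=K[t]$ for $K=k^{1/p}$, and $\m K[t]=tK[t]$. The
identity \eqref{key} reads $\m^p=xR$. A generator of $\m$ would be
$ct=cy-c\alpha x$ with $c\in K^*$. It would lie in $R$, so $c$ and $c\alpha$
would both lie in $k$, which is impossible. Thus the class of $\m$ has
order~$p$.
\end{Exe}

\end{document}
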